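\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\medskip\noindent{\em #1}\ }

\begin{document}

\title{Periodic body-and-bar frameworks and independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quotient graphs of minimally rigid periodic body-and-bar frameworks were
characterized by Borcea, Streinu and Tanigawa through sparsity conditions of
Maxwell-Laman type. We give a short, self-contained proof of their theorem in
all dimensions. Sufficiency follows from Rado's lemma on independent
transversals, and necessity from one Laplace expansion. The argument also covers
mixed plate-and-bar frameworks.
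\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns periodic structures in $\R^d$ assembled from rigid bodies
and bars. We give a new proof of the theorem of Borcea, Streinu and Tanigawa
\cite{BST} which says which finite graphs occur as quotients of minimally rigid
structures of this kind. The proof uses only elementary linear algebra.

\head{Maxwell-Laman characterizations.}
For some classes of frameworks, generic rigidity is decided by counting edges in
subgraphs. The classical examples are bar-and-joint frameworks in the plane
\cite{Laman} and finite body-and-bar frameworks in any dimension \cite{Tay}.
Periodic frameworks with a deformable lattice, a model for crystalline
materials, were studied by Borcea and Streinu \cite{BS10}, who characterized the
quotient graphs in the bar-and-joint case \cite{BS11}. The theorem of \cite{BST}
does the same for bodies. In both results the quotient graph is given, while the
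lifting of its edges to a periodic graph may be chosen.

\head{Earlier proofs.}
We follow the arXiv version of \cite{BST}. There, necessity is derived from an
edge count by the matroid union theorem of Pym and Perfect \cite{PP}, and
sufficiency is proved twice. The first proof converts some of the edges into
loops while preserving sparsity, builds a rigid framework on the modified graph
using \cite{BS10,BS11}, and restores the edges one at a time by a limit argument
with long periods. The second starts from a decomposition into spanning trees
and pseudo-forests, which requires the corresponding packing theorems. It
assigns coordinates to each part, some depending on a large integer, and reduces
the matrix by row operations along tree paths. We know of no other proof.

\head{Contribution.}
The period and the two endpoints of a bar affect only its own row of the
rigidity matrix. Thus every edge of the quotient graph has a set of possible
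rows, and the problem is to pick one row from each set so that the rows are
independent. Rado's lemma \cite{Rado} solves such problems for arbitrary sets of
vectors, so it does not matter that periods are integral or that rows depend
quadratically on the data. All we need to know is the span of each set. Three
substitutions determine it, and the resulting dimension count is exactly the
sparsity condition. No graph modification, limit, tree packing or matroid union
is needed. We include the few lines that prove Rado's lemma, so that the proof
depends on no cited result.

\head{Related work.}
The model, the theorems and the edge count below are from \cite{BST}, and the
bars we substitute resemble those in their constructions. The closest precedent
for our method is the work of Tanigawa \cite{Tan12,Tan15}, who attaches a linear
space to each edge and selects generic vectors from these spaces, following
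Lov\'asz \cite{Lov}. In \cite{Tan15} this is applied to body-and-bar frameworks
with a prescribed lifting and a fixed lattice, extending a theorem of Ross
\cite{Ross}. What we add is to make the lifting part of the selection. Reading
an edge decomposition from a Laplace expansion goes back, for finite frameworks,
to White and Whiteley \cite{WW,Wh}. Our proof of Rado's lemma is the induction
used by Halmos and Vaughan \cite{HV} for Hall's theorem.

\head{Overview.}
Section~\ref{sec:gf} recalls the model and its rigidity matrix. The theorem is
stated and proved in Section~\ref{sec:main}. Section~\ref{sec:mixed} applies the
same proof to plates.

\section{Periodic frameworks and the rigidity matrix}
\label{sec:gf}

We recall the setting of \cite{BST} and fix coordinates.

\medskip\noindent
A {\bf $d$-periodic body-and-bar framework} has a connected multi-graph $G$, on
which a group $\Gamma\cong\Z^d$ acts freely with finitely many orbits of
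vertices and edges. The group is identified with a lattice of translations of
rank $d$ in $\R^d$. Each vertex carries a rigid body, that is, a Cartesian frame
to which any point may be attached. Each edge carries a bar of non-zero length
joining points of two distinct bodies. The whole arrangement is invariant under
$\Gamma$. The {\bf quotient graph} $H=G/\Gamma$ may have loops and parallel
edges. We write $H=(V,E)$, with $V=\{1,\dots,n\}$ and $m=|E|$.

\head{Coordinates.}
Orient the edges of $H$. Choose a representative body for each $v\in V$, and
mark it by a frame with origin $p_v$ and the standard axes. Among the bars over
an edge $e=uv$, exactly one starts on the representative of $u$. It ends on the
translate of the representative of $v$ by some period $\lambda_e\in\Gamma$.
Write its endpoints as $p_u+a_e$ and $p_v+b_e+\lambda_e$, and let
\[
h_e=p_v-p_u+b_e-a_e+\lambda_e
\]
be their difference. Conversely, such data define a graph $G$ on
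$V\times\Gamma$, in which $e$ lifts to the edges from $(u,\mu)$ to
$(v,\mu+\lambda_e)$. They give a framework when $G$ is connected, all $h_e$ are
non-zero, and no loop has period zero.

\head{The rigidity matrix.}
An infinitesimal motion gives the origin $p_v$ a velocity $\dot p_v$, gives the
body $v$ an angular velocity $A_v$, which is a skew-symmetric matrix, and gives
each period $\lambda$ a velocity $S\lambda$, where $S$ is a $d\times d$ matrix.
(In the notation of \cite{BST}, $S=\dot\Lambda\Lambda^{-1}$.) Preserving the
length of the bars over $e=uv$ means that the linear form
\begin{equation}\label{eq:row}
r_e=\langle\, \dot p_v-\dot p_u+A_vb_e-A_ua_e+S\lambda_e,\ h_e\,\rangle
\end{equation}
vanishes. The {\em trivial} motions are given by $\dot p_v=t+Wp_v$ and
$A_v=S=W$, with $t\in\R^d$ and $W$ skew-symmetric. The framework is
{\bf infinitesimally rigid} if it has no other infinitesimal motions.

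By subtracting a unique trivial motion, we can make $S$ symmetric and $\dot p_1$
zero. We therefore regard the $r_e$ as forms on the space
\[
X=\{(\dot p,A,S):\ \dot p_1=0,\ A_v^T=-A_v,\ S^T=S\}.
\]
Its three blocks of coordinates give
\begin{equation}\label{eq:dim}
\dim X=d(n-1)+\binom d2 n+\binom{d+1}2=\binom{d+1}2(n-1)+d^2 .
\end{equation}
The {\bf rigidity matrix} has the rows $r_e\in X^*$. When $m=\dim X$ it is
square, and the framework is infinitesimally rigid if and only if the rows are
linearly independent. This is the case of {\em minimal} rigidity.

\section{Characterization of the quotient graph}
\label{sec:main}

\noindent{\bf Sparsity.}\
A graph on the vertex set $V$ is {\em tight of type $kn+\ell$} if it has
$kn+\ell$ edges and every set of $n'\geq1$ vertices spans at most $kn'+\ell$ of
them. For $F\subseteq E$, let $V_F$ be the set of vertices incident to $F$, let
$n_F=|V_F|$, and let $\omega_F$ be the number of connected components of
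$(V_F,F)$.

\begin{theorem}[Borcea, Streinu and Tanigawa]\label{thm:main}
Let $H=(V,E)$ be a multi-graph with $n$ vertices and
$m=\binom{d+1}2(n-1)+d^2$ edges. Then $H$ is the quotient graph of an
infinitesimally rigid periodic body-and-bar framework in $\R^d$ if and only if
it satisfies the following equivalent conditions:
\begin{itemize}
\item[(i)] $H$ is the edge-disjoint union of two tight graphs on $V$, of types
$dn-d$ and $\binom d2n+\binom{d+1}2$;
\item[(ii)] $H$ contains two edge-disjoint tight graphs on $V$, of types $dn-d$
and $\binom d2n$;
\item[(iii)] every non-empty $F\subseteq E$ satisfies
$|F|\leq f(F):=d(n_F-\omega_F)+\binom d2n_F+\binom{d+1}2$.
\end{itemize}
\end{theorem}

Condition (ii) implies (i): add the $\binom{d+1}2$ unused edges to the second
graph. Condition (i) implies (iii): apply the sparsity of the first graph to the
vertex set of each component of $F$, apply that of the second to $V_F$, and add.
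It remains to show that (iii) is sufficient and that (ii) is necessary. We begin
with the selection lemma.

\begin{lemma}[Rado]\label{lem:rado}
Let $(R_e)_{e\in E}$ be a finite family of subsets of a finite-dimensional
vector space, and let $\rho(F)$ be the dimension of the span of
$\bigcup_{e\in F}R_e$. If $\rho(F)\geq|F|$ for all $F\subseteq E$, then there
are linearly independent vectors $r_e\in R_e$, $e\in E$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the case $|E|\leq1$ being clear. Let $F$ be a
non-empty proper subset of $E$ with $\rho(F)=|F|$ if there is one, and any
singleton otherwise. By induction, choose independent $r_e\in R_e$ for $e\in F$,
and let $U$ be their span. For non-empty $F'\subseteq E\setminus F$, consider
the dimension of the span of $\bigcup_{e\in F'}R_e$ modulo $U$. In the first
case $U$ contains $R_e$ for all $e\in F$, so this dimension is
$\rho(F\cup F')-|F|\geq|F'|$. In the second case it is at least
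$\rho(F')-1\geq|F'|$. By induction, the remaining vectors can be chosen
independent modulo $U$.
\end{proof}

\noindent{\bf The possible rows of an edge.}\
Put all origins $p_v$ at $0$. For an edge $e=uv$, possibly a loop, let
$R_e\subseteq X^*$ consist of all the forms (\ref{eq:row}) obtained by varying
the period and the endpoints:
\begin{equation}\label{eq:possible}
\langle\, \dot p_v-\dot p_u+A_vb-A_ua+S\lambda,\ b-a+\lambda\,\rangle,
\qquad \lambda\in\Z^d,\quad a,b\in\R^d .
\end{equation}

\begin{lemma}\label{lem:span}
If all forms in $R_e$ vanish at $(\dot p,A,S)\in X$, then
\begin{equation}\label{eq:weld}
\dot p_u=\dot p_v,\qquad A_u=A_v=0,\qquad S=0 .
\end{equation}
\end{lemma}

\begin{proof}
Taking $a=b=0$ gives
$\langle\dot p_v-\dot p_u,\lambda\rangle+\langle S\lambda,\lambda\rangle=0$ for
all $\lambda\in\Z^d$. The first term is odd in $\lambda$ and the second is even,
so both vanish. Hence $\dot p_u=\dot p_v$ and, since $S$ is symmetric, $S=0$.
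Now take $a=0$. As $\langle A_vb,b\rangle=0$, we get
$\langle A_vb,\lambda\rangle=0$ for all $b$ and $\lambda$, so $A_v=0$. Taking
$b=0$ gives $A_u=0$ in the same way.
\end{proof}

\step{Proof of sufficiency:}
Assume (iii). For non-empty $F\subseteq E$, let $Z_F\subseteq X$ be the subspace
on which (\ref{eq:weld}) holds for every edge $uv\in F$. It is defined by $d$
conditions on $\dot p$ for each of the $n_F-\omega_F$ edges of a spanning forest
of $F$, by $\binom d2$ conditions on $A$ for each vertex of $V_F$, and by
$\binom{d+1}2$ conditions on $S$. These are independent, so $Z_F$ has
codimension $f(F)$. By Lemma~\ref{lem:span}, the common zeros of
$\bigcup_{e\in F}R_e$ lie in $Z_F$. Therefore
\[
\rho(F)\ \geq\ \operatorname{codim}Z_F\ =\ f(F)\ \geq\ |F| ,
\]
and Lemma~\ref{lem:rado} selects $\lambda_e,a_e,b_e$ for which the rows $r_e$
are independent. Since $m=\dim X$, they have no common zero other than $0$. No
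bar is degenerate, because a bar of length zero or a loop of period zero would
give $r_e=0$.

It remains to make the periodic graph connected. The graph $H$ is connected,
since $f(E)\geq m$ forces $n_E-\omega_E=n-1$. Take a spanning tree of $H$, and
vectors $\mu_v\in\Z^d$ with $\mu_1=0$ and $\mu_v-\mu_u=\lambda_e$ for each tree
edge $e=uv$. Change representatives, replacing each $p_v$ by $p_v+\mu_v$ and
each $\lambda_e$ by $\lambda_e+\mu_u-\mu_v$. The forms (\ref{eq:row}) change
only by the invertible substitution $\dot p_v\mapsto\dot p_v+S\mu_v$, so they
remain independent, and the tree edges now have period zero. Let
$\Gamma\subseteq\Z^d$ be the group generated by the new periods. It has rank
$d$, for if $\xi\neq0$ were orthogonal to $\Gamma$, all rows would vanish at
$(0,0,\xi\xi^T)$. In the graph on $V\times\Gamma$, the tree connects each layer
$V\times\{\mu\}$, and the edge $e$ joins layer $\mu$ to layer $\mu+\lambda_e$.
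This graph is thus connected, and it carries an infinitesimally rigid framework
with quotient $H$. \qed

\step{Proof of necessity:}
The rigidity matrix of an infinitesimally rigid framework with quotient $H$ has
non-zero determinant. Take its Laplace expansion along the three blocks of
columns $\dot p$, $A$ and $S$. A non-zero term gives a partition
$E=E_1\cup E_2\cup E_3$, with
\[
|E_1|=dn-d,\qquad |E_2|=\binom d2n,\qquad |E_3|=\binom{d+1}2,
\]
such that the forms $\langle\dot p_v-\dot p_u,h_e\rangle$ for $e=uv\in E_1$ are
independent, and so are the forms $\langle A_vb_e-A_ua_e,h_e\rangle$ for
$e=uv\in E_2$. Let $V'$ be a set of $n'\geq1$ vertices and fix $w\in V'$. For
edges spanned by $V'$, the forms of the first kind are combinations of the
$dn'-d$ coordinates of the vectors $\dot p_v-\dot p_w$,
$v\in V'\setminus\{w\}$. Those of the second kind are combinations of the
$\binom d2n'$ coordinates of the matrices $A_v$, $v\in V'$. Hence $V'$ spans at
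most $dn'-d$ edges of $E_1$ and at most $\binom d2n'$ edges of $E_2$, which is
(ii). \qed

\medskip
Theorem~\ref{thm:main} is now proved.

\head{Remark:}
The determinant of the rigidity matrix is a polynomial in the origins and the
endpoints. For the periodic graph obtained above it is not identically zero, so
almost all choices of these points give infinitesimally rigid frameworks.

\section{Mixed plate-and-bar frameworks}
\label{sec:mixed}

The theorem is extended in \cite{BST} to frameworks in which the orbit $v$
consists of plates of a prescribed dimension $k_v\in\{0,\dots,d\}$. Bodies have
$k_v=d$, and the joints of \cite{BS11} have $k_v=0$. Our proof gives this
extension as well.

The representative plate is $p_v+P_v$, where $P_v$ is a linear subspace of
dimension $k_v$, and the bar over $e=uv$ must have $a_e\in P_u$ and
$b_e\in P_v$. The motion of the plate depends on $A_v$ only through its
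restriction to $P_v$. These restrictions form a space of dimension
\[
k_v'=\binom d2-\binom{d-k_v}2=dk_v-\binom{k_v+1}2 .
\]
We replace $A_v$ by its restriction in the definition of $X$. The rows are still
given by (\ref{eq:row}).

\begin{theorem}[Borcea, Streinu and Tanigawa]\label{thm:mixed}
A multi-graph $H$ with vertex weights $k_v$ and
$m=d(n-1)+\sum_{v\in V}k_v'+\binom{d+1}2$ edges is the quotient graph of an
infinitesimally rigid periodic plate-and-bar framework in $\R^d$ if and only if
every non-empty $F\subseteq E$ satisfies
\begin{equation}\label{eq:mixed}
|F|\leq d(n_F-\omega_F)+\sum_{v\in V_F}k_v'+\binom{d+1}2 .
\end{equation}
\end{theorem}

\begin{proof}
Again $m=\dim X$, and the right side of (\ref{eq:mixed}) is the codimension of
$Z_F$. In any framework the rows of $F$ vanish on $Z_F$, so independence of the
rows implies (\ref{eq:mixed}). For the converse, fix any subspaces $P_v$ of the
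prescribed dimensions, and restrict (\ref{eq:possible}) to $a\in P_u$ and
$b\in P_v$. The three substitutions in Lemma~\ref{lem:span} remain available.
They give $\dot p_u=\dot p_v$, $S=0$, $A_v|_{P_v}=0$ and $A_u|_{P_u}=0$. The
proof of sufficiency now applies without change.
\end{proof}

\subsection*{Conclusions}

When liftings may be chosen, the possible bars over a single edge together force
its two ends to have the same velocity, stop their rotation, and fix the
lattice. The Maxwell-Laman count for bodies and for plates is the number of
these conditions, and Rado's lemma turns that count into a rigid framework. As
with the theorems of \cite{BST} that we have reproved, the result is about the
quotient graph: it does not assert that every lifting is rigid.

\begin{thebibliography}{99}

\bibitem{BS10}
C.~S. Borcea and I.~Streinu.
Periodic frameworks and flexibility.
{\em Proc. R. Soc. A}, 466:2633--2649, 2010.

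\bibitem{BS11}
C.~S. Borcea and I.~Streinu.
Minimally rigid periodic graphs.
{\em Bull. London Math. Soc.}, 43:1093--1103, 2011.

\bibitem{BST}
C.~Borcea, I.~Streinu and S.~Tanigawa.
Periodic body-and-bar frameworks.
arXiv:1110.4660, 2011. Journal version:
{\em SIAM J. Discrete Math.}, 29:93--112, 2015.

\bibitem{HV}
P.~R. Halmos and H.~E. Vaughan.
The marriage problem.
{\em Amer. J. Math.}, 72:214--215, 1950.

\bibitem{Laman}
G.~Laman.
On graphs and rigidity of plane skeletal structures.
{\em J. Engrg. Math.}, 4:331--340, 1970.

\bibitem{Lov}
L.~Lov\'asz.
Flats in matroids and geometric graphs.
In {\em Combinatorial Surveys}, pages 45--86. Academic Press, 1977.

\bibitem{PP}
J.~S. Pym and H.~Perfect.
Submodular functions and independence structures.
{\em J. Math. Anal. Appl.}, 30:1--31, 1970.

\bibitem{Rado}
R.~Rado.
A theorem on independence relations.
{\em Quart. J. Math. Oxford}, 13:83--89, 1942.

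\bibitem{Ross}
E.~Ross.
The rigidity of periodic body-bar frameworks on the three-dimensional fixed
torus. arXiv:1203.6611, 2012.

\bibitem{Tan12}
S.~Tanigawa.
Generic rigidity matroids with Dilworth truncations.
{\em SIAM J. Discrete Math.}, 26:1412--1439, 2012.

\bibitem{Tan15}
S.~Tanigawa.
Matroids of gain graphs in applied discrete geometry.
{\em Trans. Amer. Math. Soc.}, 367:8597--8641, 2015.

\bibitem{Tay}
T.-S. Tay.
Rigidity of multi-graphs I: linking rigid bodies in $n$-space.
{\em J. Combin. Theory Ser. B}, 36:95--112, 1984.

\bibitem{WW}
N.~White and W.~Whiteley.
The algebraic geometry of motions of bar-and-body frameworks.
{\em SIAM J. Algebraic Discrete Methods}, 8:1--32, 1987.

\bibitem{Wh}
W.~Whiteley.
The union of matroids and the rigidity of frameworks.
{\em SIAM J. Discrete Math.}, 1:237--255, 1988.

\end{thebibliography}

\end{document}
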